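\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
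\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hereditarily minimal groups without local compactness or without solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group is hereditarily minimal if none of its subgroups admits a strictly coarser Hausdorff group topology. Xi, Dikranjan, Shlossberg and Toller determined these groups under two hypotheses, local compactness and solvability. We remove the first hypothesis altogether: we classify all solvable hereditarily minimal groups, and all non-torsion elementary amenable ones.

Without solvability a new family appears, the torsionfree compact open subgroups of the two forms of $\PGL_2$ over $\Q_p$. We prove that it completes the list for closed linear groups over local fields, for $p$-adic Lie groups of dimension at least two, and for all compact groups other than pro-$p$ groups of infinite rank. We also show that locally compact hereditarily minimal groups are metrizable, and that some are neither compact nor discrete. These results answer the questions raised by the above authors.
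\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff topological group is \emph{minimal} when its topology cannot be weakened to another Hausdorff group topology (see \cite{DPS} for the general theory). Compact groups are minimal, but their subgroups usually are not. Following \cite{XDST}, we call a group \emph{hereditarily minimal}, or HM, when all its subgroups are minimal. The abelian case was settled by Prodanov for compact groups and by Dikranjan and Stoyanov in general.

\begin{fact}[\cite{P,DS}]\label{f:DS}
The infinite compact abelian HM groups are the groups $\Z_p$. An arbitrary abelian topological group is HM exactly when it is isomorphic to
\begin{enumerate}[(a)]
\item a direct sum of finite abelian $p$-groups, one for each prime $p$, with the product topology; or
\item a subgroup of some $\Z_p$; or
\item the product of a subgroup of $\Z_p$ of free rank one and a finite abelian $p$-group.
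\end{enumerate}
\end{fact}

Xi, Dikranjan, Shlossberg and Toller carried the compact statement over to solvable groups. To state their theorem, let $L_p=\Z_p\rtimes\Z_p^*$ be the affine group of the ring $\Z_p$, and let $F_p$ be the (finite) torsion subgroup of $\Z_p^*$. Put $C_p=1+p\Z_p$ for odd $p$ and $C_2=1+4\Z_2$. For $F\le F_p$ and $n\ge0$ consider the closed subgroups
\[
K_{p,F}=\Z_p\rtimes F\le L_p,\qquad M_{p,n}=\Z_p\rtimes C_p^{p^n}\le L_p,\qquad T_n=\Z_2\rtimes\overline{\langle -5^{2^n}\rangle}\le L_2 .
\]

\begin{fact}[{\cite[Theorem D]{XDST}}]\label{f:D}
Up to isomorphism, the infinite locally compact solvable HM groups are the groups $K_{p,F}$, $M_{p,n}$ and $T_n$.
\end{fact}

They asked whether Fact \ref{f:D} holds for locally solvable groups, whether locally compact HM groups are metrizable, and whether such a group can be neither compact nor discrete \cite[\S7]{XDST}. The later papers \cite{XDST2,XS} treat the variants in which only the dense, or only the closed, subgroups are required to be minimal, and both record the last question as open. Xi and Shlossberg \cite{XS} show that a solvable group is precompact if all Hausdorff quotients of all its closed subgroups are minimal; the definition of an HM group places no condition on quotients. As far as we know, Facts \ref{f:DS} and \ref{f:D} are the strongest classifications of HM groups obtained so far.

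\subsection{Main results}

Our first theorem drops local compactness from Fact \ref{f:D} and commutativity from Fact \ref{f:DS}. Put $U_p=1+p\Z_p$, so that $U_2=\Z_2^*$.

\begin{defi}
A topological group is \emph{$p$-affine} if it is isomorphic to a subgroup, not necessarily closed, of $\Z_p\rtimes U_p$ or of $\Z_p\rtimes F_p$.
\end{defi}

\begin{theoremA}
Let $G$ be an infinite topological group which is solvable, or is elementary amenable and not torsion. Then $G$ is HM if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $G$ is torsion, its $p$-subgroups are finite for every prime $p$, and it carries its profinite topology;
\item $G$ is $p$-affine for some prime $p$ and, if $p=2$, every abelian subgroup of $G$ whose completion contains an involution has free rank at most one;
\item for some prime $p$ there is a finite normal $p$-subgroup $T$ of $G$ such that $G/T$ is $p$-affine and contains no copy of $\Z^2$.
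\end{enumerate}
In these cases $G$ is solvable and precompact.
\end{theoremA}

The three cases extend the three cases of Fact \ref{f:DS}. Theorem A does not follow from Fact \ref{f:D} by passing to completions, as the next example shows.

\begin{example}
Let $\Z_{(p)}=\Q\cap\Z_p$. By (b), the group $\Z_{(2)}\rtimes\langle-1,5\rangle$ is HM, although its completion $L_2$ is not. By (c), $P\times(\Z_{(p)}\rtimes\langle1+p\rangle)$ is HM for every finite $p$-group $P$. So there is no bound on the derived length, whereas the groups in Fact \ref{f:D} are metabelian.
\end{example}

We turn to solvability. There are two quaternion algebras $B$ over $\Q_p$, the matrix algebra $M_2(\Q_p)$ and a division algebra. We write $P(B)=B^*/\Q_p^*$; in the first case this is $\PGL_2(\Q_p)$.

\begin{defi}
A topological group is \emph{$p$-quaternionic} if it is isomorphic to a torsionfree compact open subgroup of $P(B)$, for a quaternion algebra $B$ over $\Q_p$.
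\end{defi}

An example is the principal congruence subgroup of $\SL_2(\Z_p)$ of level $p$ (of level $4$ if $p=2$). These groups have a simple Lie algebra, so they are not virtually solvable. The next theorem makes no algebraic assumption.

\begin{theoremB}
Let $G$ be a non-discrete locally compact HM group. Then $G$ is metrizable, and there is a prime $p$ for which exactly one of the following holds:
\begin{enumerate}[(a)]
\item $G$ has an open subgroup isomorphic to $\Z_p$;
\item for some $n$, either $G\cong M_{p,n}$, or $p=2$ and $G\cong T_n$;
\item $G$ is $p$-quaternionic;
\item $G$ is totally disconnected and all its compact open subgroups are pro-$p$ groups of infinite rank.
\end{enumerate}
\end{theoremB}

The proof relies on a theorem of Shumyatsky and Zalesskii \cite{SZ} about centralizers in profinite groups. From Theorems A and B we obtain the following extension of Fact \ref{f:D}. Note that locally compact groups are complete.

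\begin{theoremC}
Let $G$ be an infinite complete topological group satisfying at least one of these conditions:
\begin{enumerate}[(i)]
\item $G$ is elementary amenable (for instance, locally solvable);
\item $G$ is compact, and is not a pro-$p$ group of infinite rank for any $p$;
\item $G$ is a $p$-adic Lie group of dimension at least two;
\item $G$ has a continuous injective homomorphism into $\GL_d(k)$, for some $d$ and some local field $k$.
\end{enumerate}
Then $G$ is HM if and only if it is $p$-quaternionic for some $p$ or is isomorphic to one of the groups $K_{p,F}$, $M_{p,n}$, $T_n$. The quaternionic groups do not occur under (i).
\end{theoremC}

Theorem C(i) answers \cite[Question 7.5]{XDST}, and Theorem B answers \cite[Question 7.6]{XDST}, both positively. Our last theorem shows that dimension one must be excluded in (iii). It gives positive answers to \cite[Questions 7.2 and 7.3]{XDST}.

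\begin{theoremD}
Let $G$ be a non-discrete locally compact group such that $G/Z(G)$ has finite exponent. Then $G$ is HM if and only if $G$ is torsionfree and $Z(G)$ is open and isomorphic to $\Z_p$ for some prime $p$. For every odd $p$ there is a non-compact group of this kind.
\end{theoremD}

We do not classify all compact HM groups, because we can neither exclude case (d) of Theorem B nor give an example of it. The obstacle is explained in \S\ref{s:open}.

In \S\ref{s:A} we prove Theorem A, treating torsion and non-torsion groups separately. In \S\ref{s:B} we study $p$-adic Lie groups and compact groups and deduce Theorem B. Theorems C and D are proved in \S\ref{s:C} and \S\ref{s:D}, and \S\ref{s:open} lists the remaining problems.

\subsection{Notation and terminology}

Topological groups are Hausdorff, and isomorphisms between them are topological. A copy of $\Z^2$, however, means a subgroup algebraically isomorphic to $\Z^2$. Completeness refers to the two-sided uniformity, and $\widetilde G$ is the completion of $G$. The \emph{profinite topology} of a group has the normal subgroups of finite index as a base at the identity $e$. The \emph{pro-$p$ topology} is defined in the same way from those of $p$-power index.

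We put $[x,y]=xyx^{-1}y^{-1}$. The \emph{free rank} of an abelian group $A$ is $\dim_\Q(A\otimes\Q)$, and $t(A)$ is its torsion subgroup. For a torsion group $G$ and a prime $q$, the largest normal $q$-subgroup is $O_q(G)$, and the largest normal subgroup without elements of order $q$ is $O_{q'}(G)$.

The term \emph{elementary amenable} always refers to the underlying abstract group. By \cite[\S2]{Ch}, these groups form the smallest class that contains the finite and the abelian groups and is closed under extensions and directed unions.

A profinite group has \emph{finite rank} if the number of topological generators of its closed subgroups is bounded. A topological group is a $p$-adic Lie group exactly when it has an open pro-$p$ subgroup of finite rank. For this, and for the Lie correspondence, see \cite{DDMS,Se}. A \emph{local field} is a non-discrete locally compact field of any characteristic.

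An element $(a,u)$ of $L_p$ acts on $\Q_p$ by $z\mapsto a+uz$. We call $u$ its \emph{multiplier}, and we call the element a \emph{translation} if $u=1$.

\section{Proof of Theorem A}\label{s:A}

We use the following known results.

\begin{fact}\label{f:tools}\
\begin{enumerate}
\item \cite{B} A dense subgroup $H$ of a topological group $G$ is minimal if and only if $G$ is minimal and $H$ meets every non-trivial closed normal subgroup of $G$ non-trivially.
\item \cite{EDS} If $N$ is a compact normal subgroup of $G$ and $G/N$ is minimal, then $G$ is minimal.
\item \cite{HK} A locally finite group whose abelian subgroups are finite is finite.
\item \cite[Corollary 2.9]{XDST} The precompact non-abelian subgroups of $\Q_p\rtimes\Q_p^*$ are minimal.
\end{enumerate}
\end{fact}

The next lemma is read off from Fact \ref{f:DS}.

\begin{lemma}\label{l:ab}
Let $A$ be an abelian HM group.
\begin{enumerate}
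\item If $A$ is torsion, its primary components are finite.
\item If $A$ is not torsion, then for some prime $p$ the group $t(A)$ is a finite $p$-group and $\widetilde A\cong\Z_p\times t(A)$. If moreover $t(A)$ is non-trivial, then $A$ has free rank one.
\item If $A$ is infinite and complete, then $A\cong\Z_p$ for some $p$.
\end{enumerate}
\end{lemma}

So if $x$ is an element of infinite order in an HM group, the completion of $\langle x\rangle$ is $\Z_p$ for a unique $p$. We call $p$ \emph{the prime of $x$}. By (2), every torsion element commuting with a non-trivial power of $x$ has $p$-power order.

By (1) and Fact \ref{f:tools}(3), the $q$-subgroups of a locally finite HM group are finite for each prime $q$. In any locally finite group with finite $q$-subgroups, two maximal $q$-subgroups are conjugate, since they are Sylow subgroups of the finite group they generate. In particular, the $q$-subgroups have bounded order and the $q$-elements fall into finitely many conjugacy classes.

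\begin{lemma}\label{l:rad}
Let $G$ be an HM group having an element of infinite order with prime $p$. Then every locally finite normal subgroup $T$ of $G$ is a finite $p$-group.
\end{lemma}

\begin{proof}
We claim that if $H\le G$ is not torsion and $a\in H\cap T$ has prime order $q$, then $C_H(a)$ is not torsion. Take $x\in H$ of infinite order. It permutes the finitely many conjugacy classes of $q$-elements of $H\cap T$. Hence $tx^k$ centralizes $a$ for some $k\ge1$ and $t\in H\cap T$. This element has infinite order modulo $T$, which proves the claim.

Suppose that $a,b\in T$ commute and have distinct prime orders. Apply the claim to $G$ and $a$, and then to $C_G(a)$ and $b$. We get an element of infinite order commuting with both $a$ and $b$, against Lemma \ref{l:ab}(2). Therefore each abelian subgroup of $T$ is primary, and so finite. By Fact \ref{f:tools}(3), $T$ is finite. Now every element of infinite order has a non-trivial power centralizing $T$, so $T$ is a $p$-group.
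\end{proof}

\subsection{Torsion case}

The Fitting subgroup of a solvable group contains its centralizer \cite[5.4.4]{R}. Consequently, in a solvable torsion group $H$,
\begin{equation}\label{e:fit}
\text{the subgroup generated by all the $O_r(H)$, $r$ prime, contains its centralizer.}
\end{equation}

\begin{prop}\label{p:tor}
A solvable torsion topological group $G$ is HM if and only if its $q$-subgroups are finite for every prime $q$ and it carries its profinite topology.
\end{prop}

\begin{proof}
The group $G$ is locally finite, so under either condition its $q$-subgroups are finite. Put $N_q=O_{q'}(G)$. We first recall the classical argument that $N_q$ has finite index. A finite $q$-subgroup of $G/N_q$ is the image of a $q$-subgroup of $G$, so its order is bounded. Thus $O_q(G/N_q)$ is finite. Since $O_r(G/N_q)$ is trivial for $r\ne q$, \eqref{e:fit} shows that $G/N_q$ is finite.

As $\bigcap_qN_q=\{e\}$, the profinite topology $\sigma$ of $G$ is Hausdorff. If $H\le G$, then a normal subgroup of index $n$ in $H$ contains $H\cap\bigcap_{q\mid n}N_q$. Hence the finite intersections of the $N_q$ form a base of $\sigma$ at $e$, and $\sigma$ induces on each subgroup its own profinite topology.

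To see that $(G,\sigma)$ is HM it is therefore enough to show that it is minimal, since the same argument applies to each subgroup. Let $K$ be its completion and $N$ a non-trivial closed normal subgroup of $K$. Choose a prime $q$ dividing the order of $N$, and a maximal $q$-subgroup $Q$ of $G$. Every finite quotient of $G$ is the image of a finite subgroup containing $Q$, so $Q$ maps onto a Sylow $q$-subgroup of that quotient. Thus $Q$ is a Sylow pro-$q$ subgroup of $K$, and $N\cap Q$ is a Sylow pro-$q$ subgroup of $N$. In particular $N\cap G\ne\{e\}$, and Fact \ref{f:tools}(1) applies.

Conversely, let $(G,\tau)$ be HM. Fix $q$ and let $M$ be the $\tau$-closure of $N_q$. The finite normal subgroup $M\cap O_q(G)$ of $M$ meets the dense minimal subgroup $N_q$ trivially. So it is trivial, by Fact \ref{f:tools}(1).

Let $g\in M$ be a $q$-element. For each prime $r$, the centralizer $E_r$ of the finite group $O_r(G)$ is closed, normal and of finite index, hence open. Therefore $g\in N_qE_r$. The order of $g$ modulo $E_r$ is then both a power of $q$ and prime to $q$, so $g\in E_r$. By \eqref{e:fit} we get $g\in O_q(G)$, and hence $g=e$. It follows that $M=N_q$, so $N_q$ is $\tau$-closed and thus $\tau$-open. We have shown that $\sigma\subseteq\tau$, and minimality gives $\sigma=\tau$.
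\end{proof}

\subsection{Subgroups of $L_p$ and their finite extensions}

\begin{lemma}\label{l:aff}
For odd $p$, every $p$-affine group is HM. A $2$-affine group is HM if and only if each abelian subgroup whose completion contains an involution has free rank at most one.
\end{lemma}

\begin{proof}
The condition for $p=2$ is necessary by Lemma \ref{l:ab}(2). For sufficiency, by Fact \ref{f:tools}(4) we need only show that each abelian subgroup $A$ is minimal. If $A$ consists of translations, it is a subgroup of $\Z_p$ and Fact \ref{f:DS} applies. Otherwise some element of $A$ has a unique fixed point in $\Q_p$. The compact abelian group $\overline A\le L_p$ fixes this point, so the multiplier embeds $\overline A$ topologically in $U_p$ or in $F_p$.

For odd $p$ we have $U_p\cong\Z_p$, and we are done. Let $p=2$, so that $\overline A\le U_2\cong\Z_2\times\Z/2\Z$. If $\overline A$ has no involution, the first projection embeds it in $\Z_2$. If it has one, then $A\le X\times\Z/2\Z$ for some $X\le\Z_2$ of free rank at most one. In both cases $A$ is minimal by Fact \ref{f:DS}.
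\end{proof}

The next lemma shows that, in the absence of $\Z^2$, the topology of a subgroup of $\Z_p\rtimes U_p$ is determined by its algebraic structure.

\begin{lemma}\label{l:small}
Let $\Gamma\le L_p$ contain no copy of $\Z^2$. Let $V$ be its subgroup of translations and $\Lambda\cong\Gamma/V$ its group of multipliers.
\begin{enumerate}
\item Both $V$ and $\Lambda$ have free rank at most one.
\item If $\Lambda\le U_p$, the topology that $L_p$ induces on $\Gamma$ is the pro-$p$ topology of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $V$, and also for $\Lambda$ when $V$ is trivial. So let $V$ have free rank one. Since $V$ is stable under multiplication by $\Lambda$, we have $\Lambda\le\Q^*$. Suppose that $x,y\in\Gamma$ have multiplicatively independent multipliers, and let $u$ be the multiplier of $x$. The subgroup $(1-u)V$ of $V$ contains $aV$ for some positive integer $a$, so it has finite index. Its cosets correspond to the orbits of $V$ acting by conjugation on $Vx$. Conjugation by $y$ permutes these finitely many orbits. Hence $vy^k$ commutes with $x$ for some $v\in V$ and $k\ge1$. Then $\langle x,vy^k\rangle$ is a copy of $\Z^2$, a contradiction.

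(2) Let $X\le\Z_p$ have free rank one. Then $[X:p^kX]\le p^k$, while $X\cap p^k\overline X$ has index $p^k$ in $X$ and contains $p^kX$. So $p^kX$ is open in $X$ for all $k$. The same follows for subgroups of $U_p$ of free rank at most one, because $U_p$ has an open subgroup isomorphic to $\Z_p$. By (1), the pro-$p$ completions of $V$ and $\Lambda$ are therefore their closures $\overline V\le\Z_p$ and $\overline\Lambda\le U_p$.

Let $\widehat\Gamma$ be the pro-$p$ completion of the abstract group $\Gamma$. The closure $\overline\Gamma\le\Z_p\rtimes U_p$ is pro-$p$, so there is a natural continuous surjection $f\colon\widehat\Gamma\to\overline\Gamma$. We must show that $f$ is injective. Let $W$ be the closure of $V$ in $\widehat\Gamma$. The quotient $\widehat\Gamma/W$ is the pro-$p$ completion of $\Lambda$, so it maps isomorphically onto $\overline\Lambda$. Hence $\ker f\le W$. The pro-$p$ completion of $V$ maps onto $W$, and the composite of this map with $f$ is an isomorphism onto $\overline V$. So $f$ is injective on $W$.
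\end{proof}

\begin{corol}\label{c:open}
Let $\rho\colon H\to L_p$ be a continuous homomorphism whose image contains no copy of $\Z^2$. If $H_0=\rho^{-1}(\Z_p\rtimes U_p)$ has pro-$p$ completion, then $\rho\colon H\to\rho(H)$ is open.
\end{corol}

\begin{proof}
The subgroups $H_0$ and $\rho(H_0)=\rho(H)\cap(\Z_p\rtimes U_p)$ are open in $H$ and in $\rho(H)$. The group $H_0$ has a base at $e$ consisting of normal subgroups of $p$-power index. Their images are open in $\rho(H_0)$ by Lemma \ref{l:small}(2).
\end{proof}

\begin{prop}\label{p:c}
Every group $G$ as in Theorem A(c) is precompact and HM.
\end{prop}

\begin{proof}
Regard $G/T$ as a subgroup of $\Z_p\rtimes U_p$ or of $\Z_p\rtimes F_p$, and let $\rho$ be the quotient map. The group $G/T$ is HM by Lemma \ref{l:aff}. Since $T$ is finite and $G/T$ is precompact, $G$ is precompact. Put $G_0=\rho^{-1}(\Z_p\rtimes U_p)$. The compact group $\widetilde{G_0}$ is an extension of the $p$-group $T$ by the pro-$p$ group $\overline{\rho(G_0)}$, so it is pro-$p$.

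Thus Corollary \ref{c:open} applies to the restriction of $\rho$ to any $H\le G$, and gives $H/(H\cap T)\cong\rho(H)$. The latter group is minimal, so $H$ is minimal by Fact \ref{f:tools}(2).
\end{proof}

\subsection{Non-torsion case}

As in \cite[Proposition 6.7]{XDST}, we let the group act on a normal copy of $\Z_p$. Here that copy lies in the completion, which need not be HM and is not yet known to be locally compact.

\begin{prop}\label{p:nontor}
Let $G$ be a virtually solvable HM group that is not torsion. Then $G$ satisfies (b) or (c) of Theorem A. In particular, $G$ is solvable and $G''$ is finite.
\end{prop}

\begin{proof}
Let $T$ be the largest locally finite normal subgroup of $G$. It is finite by Lemma \ref{l:rad}, and every abelian normal subgroup of $G/T$ is torsionfree.

\smallskip
\noindent\emph{Step 1. If $T\le R\trianglelefteq G$ and $R/T$ is abelian, there are a torsionfree abelian subgroup $A(R)\le R$, normal in $G$, and an integer $m\ge1$ such that $r^m\in A(R)$ for all $r\in R$.}

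Put $R_1=C_R(T)$ and $n=2|T|$. The derived group of $R_1$ lies in $R_1\cap T$, which is central in $R_1$. Since $|T|$ divides $n(n-1)/2$, the map $r\mapsto r^n$ is an endomorphism of $R_1$. Its kernel is $R_1\cap T$. Let $A(R)$ be its image and let $m=n[R:R_1]$.

\smallskip
\noindent\emph{Step 2. For some prime $p$ there is a continuous homomorphism $\rho\colon G\to L_p$ with kernel $T$.}

The infinite virtually solvable group $G/T$ has a non-trivial abelian normal subgroup. So Step 1 gives a non-trivial torsionfree abelian normal subgroup $A_0$ of $G$. Its closure $Z_0$ in $\widetilde G$ is isomorphic to $\Z_p$ for some $p$. Let $C=C_G(A_0)$. This normal subgroup contains $T$, because $[T,A_0]\le T\cap A_0=\{e\}$.

For $c\in C$, Lemma \ref{l:ab}(2) shows that $Z_0$ has finite index in the closure of the abelian group $\langle A_0,c\rangle$ in $\widetilde G$. So a positive power of $c$ lies in $C\cap Z_0\le Z(C)$. Thus $C/Z(C)$ is torsion and virtually solvable, hence locally finite. By Schur's theorem \cite[10.1.4]{R}, applied to the finitely generated subgroups of $C$, the group $C'$ is locally finite. Therefore $C'\le T$.

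Now apply Step 1 to $C$, obtaining $A=A(C)$ and $m$. The closure $Z$ of $A$ in $\widetilde G$ contains $Z_0^m$. So $Z\cong\Z_p$, and we identify the two. Conjugation on $Z$ defines a continuous homomorphism $\chi\colon G\to\Z_p^*$. An automorphism of $\Z_p$ that fixes a non-zero element is trivial, so $\ker\chi=C$.

Define $\lambda\colon C\to\Z_p$ by $\lambda(c)=c^m$. The elements $(cd)^m$ and $c^md^m$ lie in $A$ and agree modulo $T$, so they are equal. Hence $\lambda$ is a continuous homomorphism with kernel $T$, and $\lambda(gcg^{-1})=\chi(g)\lambda(c)$ for $g\in G$ and $c\in C$.

If $C=G$, put $\rho(g)=(\lambda(g),1)$. Otherwise fix $h\in G\setminus C$ and put $\delta(g)=\lambda([g,h])$, which is defined because $G/C$ is abelian. From $[g_1g_2,h]=g_1[g_2,h]g_1^{-1}[g_1,h]$ we obtain
\[
\delta(g_1g_2)=\delta(g_1)+\chi(g_1)\delta(g_2).
\]
So $\rho(g)=(\delta(g),\chi(g))$ defines a continuous homomorphism into $L_p$. For $c\in C$ we have $\delta(c)=(1-\chi(h))\lambda(c)$, and hence $\ker\rho=T$.

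\smallskip
\noindent\emph{Step 3. Every element of infinite order has prime $p$, the group $T$ is a $p$-group, and $\rho(G)$ is $p$-affine.}

Let $g$ have infinite order and prime $q$. The restriction of $\rho$ to $\langle g\rangle$ extends to a continuous homomorphism $\Z_q\to L_p$ with infinite image. As $L_p$ is virtually pro-$p$, we get $q=p$ and then $\chi(g)\in U_p$. If $g$ has finite order, then $\chi(g)\in F_p$. No group is the union of two proper subgroups, so $\chi(G)$ lies in $U_p$ or in $F_p$. The assertion on $T$ is Lemma \ref{l:rad}.

If $T$ is trivial, then $\rho$ is a topological embedding by the minimality of $G$, and (b) holds by Lemma \ref{l:aff}. Assume from now on that $T\ne\{e\}$.

\smallskip
\noindent\emph{Step 4. Neither $G$ nor $\rho(G)$ contains a copy of $\Z^2$.}

A copy of $\Z^2$ in $G$ has a subgroup of finite index that centralizes $T$. Together with a non-trivial element of $T$, this subgroup generates an abelian group forbidden by Lemma \ref{l:ab}(2). If $xT$ and $yT$ generate a copy of $\Z^2$ in $G/T$, then all the conjugates $y^kxy^{-k}$ lie in the finite set $xT$. So $\langle x,y^k\rangle$ is a copy of $\Z^2$ in $G$ for some $k\ge1$, which is impossible.

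\smallskip
\noindent\emph{Step 5. The map $\rho\colon G\to\rho(G)$ is open.}

By Step 4, the torsionfree abelian groups $A$ and $C/T$ have free rank one. Since $A$ contains all $m$-th powers in $C$, the index $[C:A]$ is finite. The group $\chi(G)$ stabilizes $A$, so it lies in $\Q^*$, and it has free rank at most one by Lemma \ref{l:small}(1). As $\Q^*/\{\pm1\}$ is free abelian, $\chi(G)$ is virtually cyclic. Hence $A\langle x\rangle$ has finite index in $G$, for some $x$ that is trivial or has infinite order. Its closure $Z\,\overline{\langle x\rangle}$ in $\widetilde G$ is a pro-$p$ group by Step 3. So $\widetilde G$ is profinite.

Let $g\in G_0=\rho^{-1}(\Z_p\rtimes U_p)$. If $g$ has infinite order, then its prime is $p$. If $g$ has finite order, this order is a power of $p$, because $T$ is a $p$-group and $\Z_p\rtimes U_p$ is pro-$p$. So every finite continuous quotient of $G_0$ is a $p$-group, and the profinite group $\widetilde{G_0}$ is pro-$p$. Corollary \ref{c:open} now shows that $\rho$ is open onto its image.

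Thus $G/T\cong\rho(G)$, and (c) holds.
\end{proof}

\subsection{Elementary amenable groups}

\begin{prop}\label{p:EA}
An elementary amenable HM group is locally finite or solvable.
\end{prop}

\begin{proof}
In this proof, call a group \emph{tame} if it is locally finite or solvable. A tame torsion group is locally finite. Let $H$ be an HM group.

Suppose that $H$ is a directed union of tame subgroups. If $H$ is torsion, it is locally finite. Otherwise it is a directed union of solvable non-torsion subgroups, and their second derived groups are finite by Proposition \ref{p:nontor}. Then $H''$ is locally finite, so it is a finite $p$-group by Lemma \ref{l:rad}. In both cases $H$ is tame.

Suppose next that $H$ has a tame normal subgroup $N$, not necessarily closed, with $H/N$ finite or abelian. If $H$ is torsion, it is locally finite. Otherwise $N$ is solvable (by Lemma \ref{l:rad}, if it is locally finite). Then $H$ is virtually solvable, hence solvable by Proposition \ref{p:nontor}. Again $H$ is tame.

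Let $\mathcal X$ be the class of abstract groups $Q$ with this property: an HM group is tame whenever it has a tame normal subgroup with quotient algebraically isomorphic to $Q$. By its definition $\mathcal X$ is closed under extensions. By the two preceding paragraphs it is closed under directed unions and contains the finite and the abelian groups. So it contains all elementary amenable groups, and we take the normal subgroup to be trivial.
\end{proof}

\noindent\textbf{Proof of Theorem A.}
Let $G$ be HM. Then it is solvable, by hypothesis or by Proposition \ref{p:EA}. So it satisfies (a), (b) or (c) by Propositions \ref{p:tor} and \ref{p:nontor}. The converse is given by Proposition \ref{p:tor}, Lemma \ref{l:aff} and Proposition \ref{p:c}. Precompactness is clear in (a) and (b), and is part of Proposition \ref{p:c} in (c). \qed

\begin{corol}\label{c:EA}
An infinite complete elementary amenable HM group $G$ is isomorphic to one of the groups $K_{p,F}$, $M_{p,n}$, $T_n$.
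\end{corol}

\begin{proof}
If $G$ were locally finite, Fact \ref{f:tools}(3) would give an infinite closed abelian torsion subgroup, contrary to Lemma \ref{l:ab}(3). So $G$ is solvable by Proposition \ref{p:EA}, and compact by Theorem A. Now Fact \ref{f:D} applies.
\end{proof}

\section{Locally compact HM groups}\label{s:B}

We collect the general results of \cite{XDST} that we need.

\begin{fact}\label{f:lc}
Let $G$ be an infinite locally compact HM group.
\begin{enumerate}
\item \cite[Lemma 3.5, Proposition 3.9]{XDST} $G$ is totally disconnected, and each of its elements lies in a compact subgroup. It is discrete exactly when it is torsion.
\item \cite[Theorem C]{XDST} If $G$ is compact and $Z(G)\ne\{e\}$, then $G\cong\Z_p$ for some $p$.
\item \cite[Proposition 6.7]{XDST} If $G$ is compact and has a non-trivial solvable normal subgroup, then $G$ is metabelian.
\item \cite[Corollary 4.2, Theorem 4.6]{XDST} If $G$ is not discrete and $Z(G)\ne\{e\}$, then $G$ is torsionfree, and $Z(G)$ is open and isomorphic to some $\Z_p$.
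\end{enumerate}
\end{fact}

\subsection{$p$-adic Lie groups}

For a quaternion algebra $B$ over $\Q_p$, let $B_0$ be the Lie algebra of its elements of reduced trace zero. The two algebras $B_0$ are the forms of $\mathfrak{sl}_2$ over $\Q_p$. The Lie algebra of $P(B)$ is $B_0$, and conjugation identifies $P(B)$ with $\Aut(B_0)$. A non-zero $X\in B_0$ has $X^2\in\Q_p$, and its centralizer in $B_0$ is the line $\Q_pX$.

\begin{prop}\label{p:quat}
Every $p$-quaternionic group is HM.
\end{prop}

\begin{proof}
Let $H$ be a non-trivial subgroup of a torsionfree compact subgroup of $P(B)$. Put $K=\overline H$ and let $\mathfrak k\ne0$ be its Lie algebra.

Suppose that $\dim\mathfrak k$ is $1$ or $3$, so that $\mathfrak k$ has no proper non-zero ideals. A non-trivial closed normal subgroup $N$ of $K$ is infinite, so its Lie algebra is $\mathfrak k$. Then $N$ has finite index in $K$ and meets the infinite group $H$ non-trivially. By Fact \ref{f:tools}(1), $H$ is minimal.

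Suppose that $\dim\mathfrak k=2$. Then $\mathfrak k$ is not abelian, so it has a basis $X,Y$ with $[Y,X]=X$. From $\tr(X^2)=\tr([Y,X]X)=0$ we get $X^2=0$, and hence $B=M_2(\Q_p)$. The group $K$ normalizes $[\mathfrak k,\mathfrak k]=\Q_pX$, so it stabilizes the line $\ker X\subseteq\Q_p^2$. The stabilizer of a line in $\PGL_2(\Q_p)$ is isomorphic to $\Q_p\rtimes\Q_p^*$. As $H$ is precompact and non-abelian, it is minimal by Fact \ref{f:tools}(4).
\end{proof}

\begin{prop}\label{p:lie}
Let $G$ be an HM $p$-adic Lie group of dimension at least two. Then either $\dim G=2$ and $G$ is as in Theorem B(b), or $\dim G=3$ and $G$ is $p$-quaternionic.
\end{prop}

\begin{proof}
The Lie algebra $\g$ of $G$ has no abelian subalgebra of dimension two. Indeed, such a subalgebra would yield a subgroup isomorphic to $\Z_p^2$, contrary to Lemma \ref{l:ab}(3).

Let $g$ lie in the kernel of $\Ad\colon G\to\Aut(\g)$. Then $g$ centralizes a compact open subgroup $U$, so it is central in the open subgroup $U\overline{\langle g\rangle}$. This subgroup is compact by Fact \ref{f:lc}(1) and has dimension at least two. So $g=e$ by Fact \ref{f:lc}(2). By minimality, $\Ad$ is a topological embedding. Its image is locally compact, hence closed.

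Assume that $\g$ is not semisimple, and let $\mathfrak a$ be a non-zero abelian ideal. By the first paragraph, $\mathfrak a$ is a line and equals its centralizer. So $\g/\mathfrak a$ acts faithfully on $\mathfrak a$. It follows that $\dim\g=2$ and $\mathfrak a=[\g,\g]$. Then $\Aut(\g)$ is triangular, so $G$ is solvable. Fact \ref{f:D} gives the first alternative, since the groups $K_{p,F}$ have dimension one.

Assume that $\g$ is semisimple. Its Cartan subalgebras are abelian, hence one-dimensional, so $\g$ is a form of $\mathfrak{sl}_2$. Thus $\g\cong B_0$ for some $B$, and we may regard $G$ as a closed subgroup of $P(B)$. Since it has dimension three, it is open.

Every element of $B$ lies in a two-dimensional commutative subalgebra $E$ containing $\Q_p$, and $E^*/\Q_p^*$ is a closed one-dimensional subgroup of $P(B)$. Hence every element of $G$ lies in an infinite closed abelian subgroup $G\cap(E^*/\Q_p^*)$. By Lemma \ref{l:ab}(3), $G$ is torsionfree.

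It remains to prove that $G$ is compact. If $B$ is a division algebra, $P(B)$ itself is compact. Otherwise the preimage of $G$ in $\SL_2(\Q_p)$ is an open subgroup, and it is proper because $\PSL_2(\Q_p)$ has torsion. By a theorem of Tits (see \cite{Pra}), the proper open subgroups of $\SL_2(\Q_p)$ are compact. So $G\cap\PSL_2(\Q_p)$ is compact, and it has finite index in $G$.
\end{proof}

\begin{remark}
An isomorphism between two $p$-quaternionic groups induces an isomorphism of their Lie algebras that intertwines the adjoint actions. So two such groups are isomorphic exactly when they come from the same $B$ and are conjugate in $P(B)$.
\end{remark}

\subsection{Compact groups}

The following theorem depends on the classification of the finite simple groups.

\begin{fact}[{\cite[Theorem 1.2]{SZ}}]\label{f:SZ}
If all non-trivial elements of a profinite group have virtually procyclic centralizers, then the group is virtually procyclic or virtually pro-$p$ for some prime $p$.
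\end{fact}

Shumyatsky and Zalesskii deduce, by considering a coprime automorphism, that such a group has finite rank unless it is pro-$p$ \cite[Corollary 1.3]{SZ}. For HM groups the same idea identifies the group.

\begin{prop}\label{p:cpt}
An infinite compact HM group $K$ is, for some prime $p$, a pro-$p$ group or isomorphic to some $K_{p,F}$.
\end{prop}

\begin{proof}
By Fact \ref{f:lc}(1,2), $K$ is profinite, and the centralizer of each non-trivial element is finite or isomorphic to some $\Z_q$. So Fact \ref{f:SZ} applies. An open procyclic subgroup of $K$ is isomorphic to some $\Z_p$ by Lemma \ref{l:ab}(3). In either case, then, $K$ has an open normal pro-$p$ subgroup $U$.

If $K$ is not pro-$p$, it has an element $a$ of prime order $q\ne p$. The centralizer of $a$ has torsion, so it is finite. After shrinking $U$ we may assume that $C_U(a)=\{e\}$. Let $N\le U$ be open and normal in $K$. Fixed points of a coprime action lift from quotients (see \cite[Lemma 2.3]{SZ}), so $a$ has no non-trivial fixed point on $U/N$. By Higman's theorem \cite{Hi}, the class of a finite nilpotent group with a fixed-point-free automorphism of prime order $q$ is bounded in terms of $q$. Hence $U$ is nilpotent, and Corollary \ref{c:EA} applies to $K$. The groups $M_{p,n}$ are pro-$p$ and the groups $T_n$ are pro-$2$, so $K\cong K_{p,F}$.
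\end{proof}

\begin{prop}\label{p:metr}
A profinite group $K$ whose countable subgroups are minimal is metrizable.
\end{prop}

\begin{proof}
We begin with the familiar fact that a countable minimal subgroup $D$ of $K$ has metrizable closure. For each $d\in D\setminus\{e\}$ choose an open normal subgroup of $\overline D$ that omits $d$. The intersection of these subgroups meets $D$ trivially, so it is trivial by Fact \ref{f:tools}(1). Thus $\overline D$ embeds in a countable product of finite groups.

Suppose that $K$ is not metrizable. Then it has $\aleph_1$ distinct open normal subgroups, and the quotient $Q$ by their intersection has weight $\aleph_1$. A compact group of weight $\aleph_1$ is a continuous image of $\{0,1\}^{\aleph_1}$, so it is separable. Choose a countable subgroup $D\le K$ with dense image in $Q$. The compact metrizable group $\overline D$ maps onto $Q$, a contradiction.
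\end{proof}

\subsection{Proof of Theorem B}

By Fact \ref{f:lc}(1) and van Dantzig's theorem, $G$ has compact open subgroups. They are infinite and pairwise commensurable. They are metrizable by Proposition \ref{p:metr}, and so is $G$. By Proposition \ref{p:cpt} there is a single prime $p$ such that each of them is pro-$p$ or isomorphic to some $K_{p,F}$.

If none of them has finite rank, (d) holds. Otherwise $G$ is a $p$-adic Lie group of positive dimension. In dimension one we get (a), and in higher dimension Proposition \ref{p:lie} gives (b) or (c). The cases exclude one another, since they correspond to dimension one, two, three, and to infinite rank. \qed

\section{Proof of Theorem C}\label{s:C}

For linear groups in positive characteristic we use Pink's structure theorem.

\begin{fact}[{\cite[Corollary 0.5]{Pi}}]\label{f:pink}
Let $k$ be a local field of positive characteristic and let $K\le\GL_d(k)$ be compact. There are closed normal subgroups $K_3\le K_2\le K_1$ of $K$ such that $K/K_1$ is finite, $K_1/K_2$ is abelian, $K_3$ is solvable, and $K_2/K_3\cong\pi(\Delta)$. Here $\pi\colon\widetilde{\mathbf H}\to\mathbf H$ is the universal covering of a connected adjoint semisimple group, possibly trivial, over a local field $E$ of the same characteristic as $k$, and $\Delta$ is a compact open subgroup of $\widetilde{\mathbf H}(E)$.
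\end{fact}

\begin{lemma}\label{l:lin1}
Let $k$ be a local field. Every compact HM subgroup $K$ of $\GL_d(k)$ has finite rank.
\end{lemma}

\begin{proof}
The group $K$ is profinite. It is finite if $k$ is archimedean, and it is a compact $\ell$-adic Lie group if $k$ is a finite extension of $\Q_\ell$. So let $k$ have positive characteristic, and suppose that $K$ has infinite rank. By Corollary \ref{c:EA}, $K$ is not virtually solvable. Hence $\mathbf H$ is non-trivial in Fact \ref{f:pink}, and $K_3$ is trivial by Fact \ref{f:lc}(3).

Let $\mathbf S$ be a maximal $E$-torus of $\widetilde{\mathbf H}$ and put $A=\Delta\cap\mathbf S(E)$. This is a compact abelian analytic group over $E$, of dimension $s\ge1$. It has an open standard subgroup \cite[Part II, Chapter IV]{Se}. So for all large $n$ it has a section isomorphic to the additive group $(\mathfrak m^n/\mathfrak m^{2n})^s$, where $\mathfrak m$ is the maximal ideal of the valuation ring of $E$. These sections are elementary abelian of unbounded order, so $A$ has infinite rank. As $\pi$ has finite kernel, $\pi(A)$ has infinite rank as well. But $\pi(A)$ is isomorphic to a compact abelian subgroup of $K$, which contradicts Lemma \ref{l:ab}(3).
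\end{proof}

\begin{lemma}\label{l:lin2}
Let $G$ be an HM group that is discrete or has an open subgroup isomorphic to $\Z_p$. If $G$ is linear over a field as an abstract group, then $G$ is elementary amenable.
\end{lemma}

\begin{proof}
Let $G\le\GL_d(k)$. Torsion linear groups are locally finite \cite[Chapter 4]{W}, so the discrete case follows from Fact \ref{f:lc}(1).

In the other case, choose an open subgroup $Z\cong\Z_p$ whose linear span $R\subseteq M_d(k)$ has least possible dimension. Then $R$ is a commutative algebra, and every open subgroup of $Z$ spans it. For $g\in G$ the subgroup $Z\cap gZg^{-1}$ is open, so $R\subseteq gRg^{-1}$, and equality holds by dimension. Hence the closure $N$ of $G\cap R$ in $G$ is an infinite abelian normal subgroup. By Lemma \ref{l:ab}(3), $N\cong\Z_p$.

Put $C=C_G(N)$. The group $G/C$ embeds in $\Z_p^*$, so it is abelian. For $c\in C$ we have $\overline{\langle N,c\rangle}\cong\Z_p$, so a positive power of $c$ lies in $N\le Z(C)$. The torsion group $C/Z(C)$ acts faithfully by conjugation on the linear span of $C$, so it is locally finite. Therefore $G$ is elementary amenable.
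\end{proof}

\noindent\textbf{Proof of Theorem C.}
The listed groups are HM by Fact \ref{f:D} and Proposition \ref{p:quat}. Conversely, let $G$ be HM. Case (i), together with the last assertion of the theorem, is Corollary \ref{c:EA}. Case (iii) is Proposition \ref{p:lie}.

In case (ii), $G$ is one of its own compact open subgroups, so alternative (d) of Theorem B does not hold. Under alternative (a), $G$ is virtually abelian and case (i) applies. Alternatives (b) and (c) give groups on the list.

In case (iv), the homomorphism is a topological embedding because $G$ is minimal. Its image is closed because $G$ is complete. So $G$ is locally compact. If $G$ is discrete or has an open subgroup isomorphic to some $\Z_p$, then Lemma \ref{l:lin2} reduces the problem to case (i). Otherwise Theorem B applies, and Lemma \ref{l:lin1} leaves only its alternatives (b) and (c). \qed

\section{Proof of Theorem D}\label{s:D}

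In \cite[Proposition 7.4]{XDST} a torsionfree group with open center $\Z_p$ is shown to be HM provided that its central quotient is HM. When that quotient has finite exponent, the proviso is unnecessary. We use the power map, as Ol'shanskii did in his construction of a countable non-topologizable group \cite{O}.

\begin{prop}\label{p:power}
Let $(G,\tau)$ be a torsionfree topological group with an open central subgroup $Z\cong\Z_p$ such that $G/Z$ has finite exponent $n$. Then $G$ is HM.
\end{prop}

\begin{proof}
The subgroup $Z^n=\{z^n:z\in Z\}$ is open in $Z$. If $x\in G$ and $x^n=z^n$ with $z\in Z$, then $(xz^{-1})^n=e$, so $x=z$. Thus
\begin{equation}\label{e:power}
Z=\{x\in G:x^n\in Z^n\}.
\end{equation}
Let $H\le G$ and let $\sigma\subseteq\tau|_H$ be a Hausdorff group topology on $H$. The group $H\cap Z$ is minimal by Fact \ref{f:DS}, so $\sigma$ and $\tau$ agree on it. In particular, $H\cap Z^n$ is $\sigma$-open in $H\cap Z$. The map $x\mapsto x^n$ from $H$ to $H\cap Z$ is $\sigma$-continuous, so $H\cap Z$ is $\sigma$-open in $H$ by \eqref{e:power}. The two topologies agree on a subgroup that is open in both, so they are equal.
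\end{proof}

\noindent\textbf{Proof of Theorem D.}
Sufficiency is Proposition \ref{p:power}. If $G$ is HM, it is not torsion by Fact \ref{f:lc}(1). So $Z(G)\ne\{e\}$, and Fact \ref{f:lc}(4) gives necessity.

Let $p$ be odd and let $n\ge665$ be a power of $p$. Adian \cite{Ad} constructed a torsionfree group $A=A(2,n)$ with infinite cyclic center $\langle c\rangle$, such that $A/\langle c\rangle$ is the infinite free Burnside group $B(2,n)$. Give $A$ the discrete topology and put
\[
G=(A\times\Z_p)/\langle(c,-1)\rangle .
\]
The subgroup factored out is discrete and central, and it meets both factors trivially. So $A$ maps injectively to $G$, and the image $Z$ of $\Z_p$ is an open central subgroup isomorphic to $\Z_p$. Since $G/Z\cong B(2,n)$, the group $G$ is locally compact, and neither compact nor discrete.

Suppose that the class $g$ of $(a,z)$ has finite order. Write $a^n=c^j$. Then $g^n$ is the element $j+nz$ of the torsionfree group $Z$, so $j+nz=0$. As $n$ is a power of $p$, it divides $j$ in $\Z$, and so $z\in\Z$. Then $g$ is the image of $ac^z\in A$, whence $g=e$. Thus $G$ is torsionfree, and it is HM by Proposition \ref{p:power}. \qed

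\begin{remark}
A candidate for a non-compact example was proposed in \cite[\S7]{XDST}. It is the torsionfree group $M$ of \cite[Theorem 4.5]{HMOO}, which has open center $\Z_p$ and a Tarski monster of exponent $p$ as central quotient. Proposition \ref{p:power} shows that $M$ is HM, whether or not the monster is topologizable.
\end{remark}

\section{Open questions and concluding remarks}\label{s:open}

Adian's groups settle two further points raised in \cite[\S7]{XDST}. For odd $n\ge665$, the group $B(2,n)$ contains the free Burnside group of exponent $n$ on countably many generators \cite{Sh}. So it has a subgroup with an infinite abelian quotient, and an infinite discrete abelian group is never minimal. Hence the group $G$ built in \S\ref{s:D} is a locally compact HM group with non-trivial center in which some subgroup has a non-minimal Hausdorff quotient. That is, $G$ is not hereditarily totally minimal.

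Next, let $p>665$ be prime and let $O=A(2,p)/\langle c^p\rangle$ be Ol'shanskii's non-topologizable group \cite{O}. His argument applies unchanged to all subgroups. Indeed, the map $x\mapsto x^p$ sends $O$ into the finite image $Z$ of $\langle c\rangle$, and the preimage of $e$ is $Z$. So for $H\le O$ the finite set $H\cap Z$ is open in every Hausdorff group topology on $H$. Thus the discrete group $O$ is HM. As it maps onto $B(2,p)$, one of its subgroups has a topologizable quotient. The answer to \cite[Question 7.1]{XDST} is therefore negative.

The main problem we leave open is case (d) of Theorem B.

\begin{question}\label{q:1}
Does every HM pro-$p$ group have finite rank?
\end{question}

A positive answer would extend Theorem C to all compact groups, and to all non-discrete locally compact groups without an open copy of $\Z_p$. To see the difficulty, let $K$ be a torsionfree pro-$p$ group in which every non-trivial closed subgroup is just infinite, meaning that its non-trivial closed normal subgroups are open in it. By Fact \ref{f:tools}(1), $K$ is HM. Every closed subgroup of $K$ has open Frattini subgroup, so it is finitely generated. A positive answer to Question \ref{q:1} would give, for these groups, a positive answer to the question of Lubotzky and Mann \cite{LM} whether a pro-$p$ group all of whose closed subgroups are finitely generated has finite rank. To our knowledge even this special case is open.

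In the torsion case, Theorem A assumes solvability. The $p$-subgroups of any locally finite HM group are finite, but our identification of the topology uses \eqref{e:fit}.

\begin{question}
Does every locally finite HM group carry its profinite topology?
\end{question}

By Proposition \ref{p:EA}, the locally finite groups are the only elementary amenable ones that remain to be considered.

\end{document}
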